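\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\un}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}

\title[Null-controllability of quadratic equations]{An elementary proof of the null-controllability of hypoelliptic quadratic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beauchard and Pravda-Starov showed that the parabolic equation associated with an accretive quadratic operator with zero singular space is null-controllable in any positive time, from any open set containing a ball of fixed radius within a fixed distance of every point. We give a short proof of this theorem, with the same control cost. The smoothing of the semigroup is obtained from one energy estimate, and the unique continuation estimate from the binomial formula. An absorption argument combines the two. No microlocal analysis, Carleman estimate, complex analysis or spectral inequality is used. The proof also covers hypoelliptic Ornstein-Uhlenbeck equations.
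\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Null-controllability of quadratic parabolic equations}
This note is concerned with the control system
\begin{equation}\label{syst}
\left\lbrace\begin{array}{ll}
(\partial_t+q^w)f(t,x)=u(t,x)\un_\omega(x), & x\in\R^n,\ t>0,\\
f|_{t=0}=f_0\in L^2(\R^n),
\end{array}\right.
\end{equation}
where $q^w=q^w(x,D_x)$ is the Weyl quantization of a quadratic form $q:\R^n_x\times\R^n_\xi\to\mathbb C$ with $\re q\ge0$. The open set $\omega\subset\R^n$ satisfies
\begin{equation}\label{geom}
\exists\delta,r>0,\ \forall y\in\R^n,\ \exists y'\in\omega,\qquad B(y',r)\subset\omega\quad\text{and}\quad|y-y'|<\delta .
\end{equation}
The system is \emph{null-controllable from $\omega$ in time $T$} when, for each $f_0$, some $u\in L^2((0,T)\times\omega)$ brings the mild solution to $f(T)=0$.

Beauchard and Pravda-Starov \cite{BPS} established this property for every $T>0$ when the singular space of $q$ is zero. Their proof has three components. The first is the Gelfand-Shilov smoothing theorem of Hitrik, Pravda-Starov and Viola \cite{HPSV}, which is proved with FBI transforms and Fourier integral operators with complex phase. The second is a spectral inequality for Hermite functions, derived from a global Carleman estimate adapted from \cite{LRM}. The third is a Lebeau-Robbiano iteration in the form given by Miller \cite{Miller}.

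Later works extended the theorem to thick control sets \cite{BJPS} and to some non-zero singular spaces \cite{Alphonse}, and replaced the Carleman estimate by arguments going back to Kovrijkine \cite{Kov}. Alphonse and Bernier \cite{AB} obtained smoothing estimates for every singular space from a polar decomposition of the semigroup, which rests on H\"ormander's calculus of Fourier integral operators \cite{Hor}. The shortest route to the theorem that we know in the literature combines \cite{AB}, the Logvinenko-Sereda inequality and the Lebeau-Robbiano iteration. A streamlined proof of that inequality, based on a Remez inequality, is given by Marbach \cite[Appendix~A.5]{Marbach}.

We use none of these results. The three components are replaced as follows.
\begin{itemize}
\item[$(i)$] We commute the equation with the powers of a time-dependent first-order operator $L$. This operator vanishes at the initial time, and is chosen so that its commutator with $\partial_t+q^w$ is controlled by $\re q$. The quantities $e_k=\|L^ke^{-tq^w}g\|^2$ then satisfy $e_k'\le\beta k^2e_{k-1}$, which is all the smoothing we need.
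\item[$(ii)$] We write a translation as a power of a small translation and expand it in finite differences. The differences of low order only involve values on $\omega$, and the others are bounded by a derivative of high order.
\item[$(iii)$] We multiply the resulting inequality by a weight in time, integrate once, and absorb the error term.
\end{itemize}

Each step has antecedents. Powers of explicit time-dependent vector fields are used to prove analytic smoothing for kinetic equations by Chen, Li and Xu \cite{CLX} and by Cao, Xu and Xu \cite{CXX}. Solving a control problem in order to differentiate a hypoelliptic semigroup is the principle of the Bismut formulas in \cite{AT,WZ}, and Lemma~\ref{path} is a form of Seidman's estimate for fast controls \cite{Seidman}. The inequality in $(ii)$ is akin to the sampling inequalities of approximation theory \cite{RZ} and to the uncertainty principles with error term of \cite{Martin,DS}. Step $(iii)$ is an integrated form of Miller's telescoping argument \cite{Miller}. We claim novelty only for the proof, and mainly for the way steps $(i)$ and $(ii)$ are carried out.

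\subsection{Basic facts about quadratic operators}\label{facts}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\R^n)$, $\|\cdot\|_\omega$ for the norm of $L^2(\omega)$, and $\Sch$ for the Schwartz space.

The Hamilton map $F$ of $q$ is the matrix defined by $FX=\frac12(\partial_\xi q(X),-\partial_xq(X))$. The singular space, introduced in \cite{HPS}, is
\begin{equation}\label{sing}
S=\bigcap_{j=0}^{2n-1}\Ker\big[\re F(\im F)^j\big]\cap\R^{2n}.
\end{equation}
By the Cayley-Hamilton theorem, $(\im F)S\subset S$. We let $k_0\ge0$ be the least integer such that the intersection over $0\le j\le k_0$ already equals $S$.

Apart from textbook material, we rely on the following two facts. They serve only to define the problem and to put it in dual form.
\begin{itemize}
\item[(a)] If $\re q\ge0$, the maximal realization of $q^w$ on $L^2(\R^n)$ is the closure of its restriction to $\Sch$, its adjoint is $\overline q^w$, and it defines a strongly continuous contraction semigroup $(e^{-tq^w})_{t\ge0}$ \cite[pp.~425--426]{Hor}.
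\item[(b)] System \eqref{syst} is null-controllable from $\omega$ in time $T$ if and only if there is $C_T>0$ such that $\|e^{-T\overline q^w}g\|^2\le C_T\int_0^T\|e^{-t\overline q^w}g\|_\omega^2\,dt$ for all $g\in L^2(\R^n)$ \cite[Theorem~2.44]{Coron}.
\end{itemize}
To justify integrations by parts, we also use that
\begin{equation}\label{schwartz}
\forall g\in\Sch,\qquad t\mapsto e^{-tq^w}g\ \text{ belongs to }\ C^1([0,+\infty);\Sch).
\end{equation}
This known property \cite{Wahlberg} holds whenever $\re q\ge0$ and involves no smoothing. A short proof is included in Section~\ref{app:S}.

\subsection{Statements of the main results}
The proof only uses that $\xi$ vanishes on $S$, so we state the results under this assumption.

\begin{theorem}\label{control}
Let $q$ be a complex quadratic form on $\R^n_x\times\R^n_\xi$ with $\re q\ge0$, whose singular space is zero or, more generally, satisfies $S\subset\R^n_x\times\{0\}$. Let $\omega$ be an open set satisfying \eqref{geom}. Then \eqref{syst} is null-controllable from $\omega$ in every time $T>0$.
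\end{theorem}

The forms $q$ and $\overline q$ have the same real part and the same singular space. By (b), Theorem~\ref{control} is therefore a consequence of the following estimate.

\begin{theorem}\label{obs}
Under the assumptions of Theorem~\ref{control}, there is $C>1$ such that
$$\forall T>0,\ \forall g\in L^2(\R^n),\qquad\|e^{-Tq^w}g\|^2\le C\exp\Big(\frac{C}{T^{2k_0+1}}\Big)\int_0^T\|e^{-tq^w}g\|_\omega^2\,dt .$$
\end{theorem}

For $S=\{0\}$, these are Theorems~1.4 and~1.5 of \cite{BPS}, with the control cost obtained there. The case $S=\R^n_x\times\{0\}$ contains Theorem~1.3 of \cite{BPS}, which is proved there by a separate argument:

\begin{corollary}\label{OU}
Let $Q,B$ be real $n\times n$ matrices, with $Q$ symmetric positive semidefinite and $\operatorname{Rank}[Q^{1/2},BQ^{1/2},\dots,B^{n-1}Q^{1/2}]=n$. If $\omega$ satisfies \eqref{geom}, the equation
$$\partial_tf-\tfrac12\Tr(Q\nabla_x^2f)-\langle Bx,\nabla_xf\rangle=u\un_\omega$$
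on $L^2(\R^n)$ is null-controllable from $\omega$ in every time $T>0$.
\end{corollary}

\subsection{Outline of the work}
Section~\ref{sec:general} carries out step $(iii)$ for a general contraction semigroup. Section~\ref{sec:proof} contains steps $(i)$ and $(ii)$ and concludes the proofs. The appendix proves \eqref{schwartz}. It also gives a variant of step $(ii)$, not needed for the results above, which extends them to thick control sets.

\section{An absorption method for observability}\label{sec:general}

\begin{proposition}\label{absorb}
Let $(U(t))_{t\ge0}$ be a contraction semigroup on $L^2(\R^n)$, let $\omega$ be measurable, and let $K\ge1$, $m>0$ and $0<t_0\le1$. Suppose that
\begin{equation}\label{onestep}
\|U(t)g\|\le K^k\Big(\|U(t)g\|_\omega+(kt^m)^{-k/2}\,\|U(t/2)g\|\Big)
\end{equation}
for all $g\in L^2(\R^n)$, $0<t\le t_0$ and all integers $k\ge1$. Then there is $C>1$ such that
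$$\forall T>0,\ \forall g\in L^2(\R^n),\qquad\|U(T)g\|^2\le Ce^{C/T^m}\int_0^T\|U(t)g\|_\omega^2\,dt .$$
\end{proposition}

\begin{proof}
Set
$$\lambda=\big(2K^{2^{m+1}}\big)^2,\qquad w(t)=K^{-2\lambda/t^m},\qquad\varphi(t)=w(t)\|U(t)g\| .$$
Given $0<t\le t_0$, put $s=\lambda/t^m\ge1$ and choose an integer $k\in[s,2s]$. Then $w(t)K^k\le1$ and
$$(kt^m)^{-k/2}\le\lambda^{-s/2}=2^{-s}w(t/2)\le\tfrac12w(t/2).$$
Multiplying \eqref{onestep} by $w(t)$ thus gives
$$\varphi(t)\le\|U(t)g\|_\omega+\tfrac12\varphi(t/2).$$
Let $T\le t_0$ and take norms in $L^2(0,T)$. The last term contributes at most $2^{-1/2}\|\varphi\|_{L^2(0,T)}$. This is finite since $\varphi$ is bounded, so it can be absorbed in the left-hand side. As $w$ is non-decreasing and $\|U(t)g\|$ is non-increasing, we obtain
$$\frac T2\,w(T/2)^2\,\|U(T)g\|^2\le\int_0^T\varphi(t)^2\,dt\le12\int_0^T\|U(t)g\|_\omega^2\,dt .$$
This is the claim for $T\le t_0$. For $T>t_0$, use $\|U(T)g\|\le\|U(t_0)g\|$ and enlarge $C$.
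\end{proof}

\section{Proof of null-controllability and observability}\label{sec:proof}

\subsection{Smoothing estimate}
Let $E$ be the space of real linear forms on $\R^{2n}$. If $\ell=\langle a,x\rangle+\langle b,\xi\rangle\in E$, then $\ell^w=\langle a,x\rangle+\langle b,D_x\rangle$ is symmetric on $\Sch$, and $(\ell^2)^w=(\ell^w)^2$. For every polynomial $p$ of degree at most two,
\begin{equation}\label{comm}
[p^w,\ell^w]=-i\{p,\ell\}^w,\qquad\{p,\ell\}=\partial_\xi p\cdot\partial_x\ell-\partial_xp\cdot\partial_\xi\ell .
\end{equation}

Write $\re q=\mu_1^2+\dots+\mu_d^2$ with $\mu_1,\dots,\mu_d\in E$ linearly independent, and let $V$ be their span. Give $E$ a Euclidean norm $|\cdot|$ for which the $\mu_j$ are orthonormal, and extend it to a Hermitian norm on $E+iE$. Since $(\im q)^w$ is symmetric on $\Sch$, we have $\re(q^wf,f)=\sum_j\|\mu_j^wf\|^2$. By the Cauchy-Schwarz inequality,
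\begin{equation}\label{diss}
\forall\nu\in V+iV,\ \forall f\in\Sch,\qquad\|\nu^wf\|^2\le|\nu|^2\re(q^wf,f).
\end{equation}

Define $H:E\to E$ by $H\ell=\{\im q,\ell\}=2\,\ell\circ\im F$, and set
$$W=V+HV+\dots+H^{k_0}V .$$
The common zeros of the forms in $V$ make up $\Ker(\re F)\cap\R^{2n}$. Hence those of the forms in $W$ make up $S$, that is,
\begin{equation}\label{W}
W=\{\ell\in E:\ \ell|_S=0\}.
\end{equation}
In particular $HW\subset W$. The next lemma joins $0$ to any element of $W$ by a suitable path. Below, $C$ denotes constants that depend only on $q$.

\begin{lemma}\label{path}
There is $0<t_0\le1$ such that, for all $\ell\in W$ and $0<\tau\le t_0$, some smooth path $(\ell_t)_{0\le t\le\tau}$ in $W$ satisfies
$$\ell_0=0,\qquad\ell_\tau=\ell,\qquad v_t:=\dot\ell_t+H\ell_t\in V,\qquad|\ell_t|+|v_t|\le C\tau^{-k_0-1}|\ell| .$$
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(0,1)$ with integral $1$, and let $\chi_\tau(t)=\tau^{-1}\chi(t/\tau)$. The endomorphism
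$$R_\tau=\int_0^\tau\chi_\tau(s)\,e^{-(\tau-s)H}\,ds$$
of $W$ tends to the identity as $\tau\to0$. Choose $t_0$ so that $R_\tau^{-1}$ exists and has norm at most $2$ for $\tau\le t_0$. By the definition of $W$, we can write $R_\tau^{-1}\ell=\sum_{j=0}^{k_0}H^jz_j$ with $z_j\in V$ and $|z_j|\le C|\ell|$. Put
$$v_t=\sum_{j=0}^{k_0}(-1)^j\chi_\tau^{(j)}(t)\,z_j,\qquad\ell_t=\int_0^te^{-(t-s)H}v_s\,ds .$$
Then $\ell_0=0$, $\dot\ell_t+H\ell_t=v_t$, and the stated bounds hold. Integrating the $j$-th term by parts $j$ times gives $\ell_\tau=\sum_jR_\tau H^jz_j=\ell$.
\end{proof}

The following estimate is contained in the results of \cite{AB}. We prove it directly.

\begin{proposition}\label{smooth}
For all $\ell\in W$, $0<\tau\le t_0$, $k\ge1$ and $g\in\Sch$,
$$\big\|(\ell^w)^ke^{-\tau q^w}g\big\|^2\le k!\,\Big(\frac{C|\ell|^2}{\tau^{2k_0+1}}\Big)^k\|g\|^2 .$$
\end{proposition}

\begin{proof}
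Let $\ell_t$ be the path of Lemma~\ref{path}, and write $L=\ell_t^w$ and $G=e^{-tq^w}g$. By \eqref{schwartz}, all the computations below take place in $\Sch$. According to \eqref{comm},
$$N:=[\partial_t+q^w,L]=\nu_t^w,\qquad\nu_t=\dot\ell_t-i\{q,\ell_t\}=v_t-2i\sum_{j=1}^d\{\mu_j,\ell_t\}\,\mu_j .$$
The brackets $\{\mu_j,\ell_t\}$ are real numbers, so $\nu_t\in V+iV$. The commutator $c_t=[L,N]=-i\{\ell_t,\nu_t\}$ is a scalar, and Lemma~\ref{path} gives
$$|\nu_t|^2+|c_t|\le\beta:=C|\ell|^2\tau^{-2k_0-2}.$$
Since $(\partial_t+q^w)G=0$ and $L^jN=NL^j+jc_tL^{j-1}$, we have
\begin{equation}\label{Lk}
(\partial_t+q^w)L^kG=\sum_{j=0}^{k-1}L^jNL^{k-1-j}G=kNL^{k-1}G+\binom k2c_tL^{k-2}G,
\end{equation}
where the last term is absent if $k=1$.

Set $e_k=\|L^kG\|^2$ and $\mathcal D=\re(q^wL^kG,L^kG)\ge0$. By the symmetry of $L$, we have $(L^{k-2}G,L^kG)=e_{k-1}$. By \eqref{diss},
$$|(NL^{k-1}G,L^kG)|=|(L^{k-1}G,\overline{\nu_t}^{\,w}L^kG)|\le|\nu_t|\sqrt{e_{k-1}\mathcal D}.$$
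Pairing \eqref{Lk} with $L^kG$ and taking real parts therefore yields
$$\tfrac12e_k'+\mathcal D\le k|\nu_t|\sqrt{e_{k-1}\mathcal D}+\tfrac12k^2|c_t|\,e_{k-1}\le\mathcal D+\tfrac12\beta k^2e_{k-1}.$$
Thus $e_k'\le\beta k^2e_{k-1}$ on $[0,\tau]$. Moreover $e_0\le\|g\|^2$, and $e_k(0)=0$ for $k\ge1$ because $\ell_0=0$. By induction, $e_k(t)\le k!\,(\beta t)^k\|g\|^2$. It remains to take $t=\tau$.
\end{proof}

\subsection{A Poincar\'e inequality of high order}
For $f\in\Sch$ and $k\ge1$, let
$$M_k(f)=\sup_{\theta\in\R^n,\ |\theta|=1}\|\langle\theta,\nabla_x\rangle^kf\| .$$

\begin{proposition}\label{poincare}
If $\omega$ satisfies \eqref{geom}, there is $K_0\ge1$ such that
\begin{equation}\label{P}
\forall f\in\Sch,\ \forall k\ge1,\qquad\|f\|\le K_0^k\big(\|f\|_\omega+k^{-k}M_k(f)\big).
\end{equation}
\end{proposition}

\begin{proof}
Consider the closed set $\omega'=\{x:B(x,r/2)\subset\omega\}$. Cover $B(0,\delta)$ by balls of radius $r/2$ centered at the points of a finite set $A\subset B(0,\delta)$. If $y,y'$ are as in \eqref{geom}, then $|y-y'-a|<r/2$ for some $a\in A$, and so $y-a\in\omega'$. The sets $\omega'+a$ thus cover $\R^n$, and
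\begin{equation}\label{cover}
\|f\|\le\sum_{a\in A}\|f(\cdot+a)\|_{\omega'} .
\end{equation}
Fix an integer $p\ge2\delta/r$. For $a\in A$, let $h=a/(pk)$, so that $|h|\le r/(2k)$, and let $\Delta_hf=f(\cdot+h)-f$. The binomial formula reads
$$f(\cdot+a)=(1+\Delta_h)^{pk}f=\sum_{j=0}^{pk}\binom{pk}{j}\Delta_h^jf .$$
If $j<k$ and $x\in\omega'$, the points $x,x+h,\dots,x+jh$ lie in $\omega$. Hence
$$\|\Delta_h^jf\|_{\omega'}\le2^j\|f\|_\omega .$$
If $j\ge k$, we use $k$ times the bound $\|\Delta_hf\|\le\|\langle h,\nabla_x\rangle f\|$, and $j-k$ times the bound $\|\Delta_hf\|\le2\|f\|$. This gives
$$\|\Delta_h^jf\|\le2^j(r/k)^kM_k(f).$$
Summing over $j$, we find $\|f(\cdot+a)\|_{\omega'}\le3^{pk}\big(\|f\|_\omega+(r/k)^kM_k(f)\big)$. Together with \eqref{cover}, this proves \eqref{P}.
\end{proof}

\subsection{Proof of Theorem~\ref{obs}}
Let $m=2k_0+1$, $g\in\Sch$ and $0<t\le t_0$. Since $S\subset\R^n_x\times\{0\}$, the forms $\langle\theta,\xi\rangle$ belong to $W$ by \eqref{W}. Apply Proposition~\ref{smooth} to these forms, with $\tau=t/2$ and with the datum $e^{-\frac t2q^w}g\in\Sch$. As $k!\le k^k$, there is $C_1\ge1$, depending only on $q$, such that
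$$k^{-k}M_k(e^{-tq^w}g)\le C_1^k\,(kt^m)^{-k/2}\,\|e^{-\frac t2q^w}g\| .$$
Inserting this in \eqref{P} with $f=e^{-tq^w}g$ gives \eqref{onestep} for $U(t)=e^{-tq^w}$ and $K=K_0C_1$. By density, \eqref{onestep} holds for all $g\in L^2(\R^n)$. Proposition~\ref{absorb} now yields Theorem~\ref{obs}, and hence Theorem~\ref{control}.\qed

\subsection{Proof of Corollary~\ref{OU}}
The equation is $(\partial_t+q^w+\frac12\Tr B)f=u\un_\omega$ with $q=\frac12\langle Q\xi,\xi\rangle-i\langle Bx,\xi\rangle$. The constant term is removed by multiplying $f$ and $u$ by $e^{\frac t2\Tr B}$. Here $V=\{\langle b,\xi\rangle:b\in\operatorname{Ran}Q^{1/2}\}$ and $H\langle b,\xi\rangle=\langle Bb,\xi\rangle$. By the rank condition, $W$ contains every linear form in $\xi$. Thus $S\subset\R^n_x\times\{0\}$, and Theorem~\ref{control} applies.\qed

\section{Appendix}

\subsection{Invariance of the Schwartz space}\label{app:S}
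We prove \eqref{schwartz} by Galerkin's method. Let $\mathcal H=-\Delta_x+|x|^2$, and let $\pi_J$ be the orthogonal projection onto the span of the Hermite functions with eigenvalue at most $J$. The norms $\|\mathcal H^kf\|$ define the topology of $\Sch$, and $\|Pf\|\le C_P\|\mathcal H^kf\|$ whenever $P$ is a polynomial of degree at most $2k$ in $(x,D_x)$. This applies to $P=[\mathcal H^k,q^w]$, because $[\mathcal H,q^w]$ is quadratic.

Let $g\in\Sch$, and let $G_J$ solve the finite-dimensional system $G_J'=-\pi_Jq^wG_J$, $G_J(0)=\pi_Jg$, in the range of $\pi_J$. Since $\re(q^wf,f)\ge0$ on $\Sch$,
$$\frac12\frac d{dt}\|\mathcal H^kG_J\|^2\le-\re\big([\mathcal H^k,q^w]G_J,\mathcal H^kG_J\big)\le C_k\|\mathcal H^kG_J\|^2 .$$
So $(G_J)$ is bounded in $C([0,T];\Sch)$ for every $T>0$. It follows that $(\partial_t+q^w)G_J=(1-\pi_J)q^wG_J$ is $O(1/J)$ in $C([0,T];L^2)$. By Duhamel's formula, $G_J$ converges to $G=e^{-tq^w}g$ in that space. The inequality $\|\mathcal H^kf\|^2\le\|f\|\,\|\mathcal H^{2k}f\|$ upgrades this to convergence in $C([0,T];\Sch)$. Finally, $G(t)=g-\int_0^tq^wG(s)\,ds$ shows that $G\in C^1([0,T];\Sch)$.\qed

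\subsection{Thick control sets}
A measurable set $\omega$ is \emph{thick} if there are $\gamma,R>0$ such that $|\omega\cap(x+[0,R]^n)|\ge\gamma R^n$ for all $x\in\R^n$. Condition \eqref{geom} was used only to obtain \eqref{P}. The next proposition therefore extends Theorems~\ref{control} and~\ref{obs} to thick sets, which recovers the null-controllability results for such sets in \cite{BJPS,Alphonse}. It could also be deduced from Kovrijkine's theorem \cite{Kov}.

\begin{proposition}
Inequality \eqref{P} holds for every thick set $\omega$.
\end{proposition}

\begin{proof}
Fix an integer $p\ge2^{n+1}/\gamma$. Let $J=pk$ and $I=\{J+1,\dots,2J\}$, and let $h$ be uniformly distributed in $[0,R/J]^n$. For $x\in\R^n$ and $j\in I$, the point $x+jh$ lies in $\omega$ with probability at least $2^{-n}\gamma\ge2/p$. The number $Z(x,h)$ of indices $j\in I$ with $x+jh\in\omega$ is thus at most $pk$ and has mean at least $2k$. So $Z(x,h)\ge k$ with probability at least $1/p$. With $\Omega_h=\{x:Z(x,h)\ge k\}$, Fubini's theorem gives
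\begin{equation}\label{mean}
\|f\|^2\le p\,\mathbb E\,\|f\|_{\Omega_h}^2 .
\end{equation}

Now fix $h$. Let $P_x$ be the Taylor polynomial of order $k-1$ at $0$ of $s\mapsto f(x+sh)$, and set $\rho_j(x)=f(x+jh)-P_x(j)$. The integral form of the remainder shows that
$$\|\rho_j\|\le\frac{(2\sqrt nR)^k}{k!}M_k(f),\qquad j\in I .$$
For $x\in\Omega_h$, choose $j_1<\dots<j_k$ in $I$ with $x+j_lh\in\omega$. Lagrange's formula gives $f(x)=P_x(0)=\sum_lc_lP_x(j_l)$, where
$$|c_l|=\prod_{l'\ne l}\frac{j_{l'}}{|j_{l'}-j_l|}\le\frac{(2J)^{k-1}}{(l-1)!\,(k-l)!}\le\frac{(4J)^{k-1}}{(k-1)!}\le e^{4J}.$$
Therefore $|f(x)|\le e^{4J}\sum_{j\in I}\big(|(\un_\omega f)(x+jh)|+|\rho_j(x)|\big)$ on $\Omega_h$, and
$$\|f\|_{\Omega_h}\le Je^{4J}\Big(\|f\|_\omega+\frac{(2\sqrt nR)^k}{k!}M_k(f)\Big).$$
Since $J=pk$ and $k!\ge(k/e)^k$, this bound and \eqref{mean} imply \eqref{P}.
\end{proof}

\end{document}
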